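\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bfX}{\boldsymbol X}
\newcommand{\bfY}{\boldsymbol Y}
\newcommand{\bfZ}{\boldsymbol Z}
\newcommand{\bfP}{\boldsymbol P}
\newcommand{\bfH}{\boldsymbol H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dif}{\mathrm d}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\begin{document}

\title{A topological characterisation of rough differential equations on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
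\maketitle

\begin{abstract}
The solution map of a rough differential equation (RDE) is a continuous action of rough paths on the state space, a property that makes sense on any topological space. We prove an analogue of Hilbert's fifth problem for such actions. If geometric $p$-rough paths act continuously, for every $p$, on a metrisable space of finite covering dimension $n$, then a dense open set is partitioned into smooth manifolds, on each of which the action solves an RDE with smooth vector fields satisfying H\"ormander's condition. A single exponent $p>n+1$ already yields $C^1$ manifolds. No differentiable structure, vector fields or modulus of continuity are assumed. As an application, a closed topological manifold is smoothable if and only if it carries an elliptic action for some $p>2$. We also show that the exceptional set cannot be removed.\\[0.5em]
MSC classes: 60L20, 57R10, 93B15
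\end{abstract}

\section*{Introduction}

Lyons's universal limit theorem \cite{Lyo98} states that the solution of $\dif Y=F(Y)\dif\bfX$ is a continuous function of its initial condition and of the driving rough path. The theory has been carried over to manifolds in \cite{CLL12,CDL15,BL15}, and Cass, Driver, Litterer and Rossi Ferrucci \cite{CDLR22} have given a coordinate-invariant calculus of rough integrals and RDEs for paths of arbitrary roughness. These constructions begin with an atlas and with vector fields having more and more derivatives as $p$ grows. What they produce, however, can be described without differentiating anything. It is a rule that moves a state along a signal, respects concatenation, reversal and reparametrisation, and is continuous. We call such a rule a \emph{rough flow}. Is the smooth setting a convenience of the method, or is it forced by the conclusion? One could imagine rough flows on fractals, or on manifolds that have no smooth structure, which do not come from any differential equation.

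In this paper we show that in finite dimensions the smooth setting is forced, outside a nowhere dense set. Let $M$ be a metrisable space of covering dimension $n$, carrying a rough flow that is continuous in $p$-variation for some $p>(k+1)n+1$. We prove that a dense open subset of $M$ is partitioned into $C^{k+1}$ manifolds, on which the flow is generated by $C^k$ vector fields. If the flow is continuous for every $p$, the manifolds and the vector fields are smooth. The exceptional set is detected by the growth vector of the flow, which turns out to have a purely topological definition. In particular H\"ormander's condition makes sense on a topological manifold, and we show that under this condition there is no exceptional set and the flow determines a unique smooth structure. Without it the exceptional set can be non-empty: we construct a locally controllable rough flow on a manifold that is not smoothable.

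The model for these statements is the solution of Hilbert's fifth problem by Gleason, Montgomery and Zippin, and its consequences for transitive actions \cite{MZ55}. That theory requires a locally compact group, whereas two vector fields usually generate an infinite-dimensional one. The closest results for controlled systems assume some differentiability from the start. Sussmann's orbit theorem \cite{Sus73} concerns smooth vector fields, and Jakubczyk \cite{Jak80} constructs a state manifold from an input-output map that is already smooth. Stovall and Street \cite{SS18} and Street and Yao \cite{SY22} decide when vector fields on a differentiable manifold become more regular in other coordinates. Calcaterra \cite{Cal06} has a Frobenius theorem on metric spaces, under Lipschitz bounds on the flows and quantitative bounds on their commutators. Lipschitz bounds are likewise the basis of the sewing lemmata for flows in \cite{Bai15,CM25}.

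For a rough flow no such bound is available, so small errors in the state cannot be added up. Our way round this is to place all errors in the driving signal. We write the boundary of a square as a product of small lassos, as in the classical proofs of the non-abelian Stokes formula, and replace each small loop with a path that fixes the current state exactly. If the lassos are arranged along a self-similar tree, the two resulting signals have unbounded length but remain in a compact set of rough paths, and they have the same limits. Continuity then gives an exact first variation formula. Space-filling contours of trees have been used to relate homotopy to the cancellation of backtracks in \cite{BCFK24}; here it is their $p$-variation that matters.

There are three sections. In Section~\ref{sec:flows} we define rough flows and their ranks, and bound the ranks by the dimension of the space. Section~\ref{sec:var} contains the tree construction and the first variation formula, Theorem~\ref{thm:var}. In Section~\ref{sec:mfds} we build charts from this formula, and obtain a Frobenius theorem, Theorem~\ref{thm:frob}, and our main result, Theorem~\ref{thm:main}. Corollaries~\ref{cor:horm} and~\ref{cor:control} treat H\"ormander and locally controllable flows, and Proposition~\ref{prop:wild} gives the non-smoothable example.

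\section{Rough flows and their isotropy}\label{sec:flows}

Throughout, $M$ is a metrisable space, $\dim$ denotes covering dimension, and $V=\bbR^d$. The exponent $p>1$ is not an integer and $N\coloneqq\lfloor p\rfloor$. We write $G=G^N(V)$ for the free nilpotent group of step $N$, $\fg$ for its Lie algebra, and $\fg_m\subseteq\fg$ for the span of the brackets of length at most $m$, so that $\fg_1=V$. Fix a Euclidean norm on $\fg$ for which the grading is orthogonal. For $g\in G$ let $|g|$ be its distance from $1$ in the associated left-invariant Riemannian metric, and $\|g\|$ its Carnot--Carath\'eodory norm. Both are subadditive, and for $g,h$ in a bounded set
\begin{equation}\label{eq:norms}
\|g\|\le C|g|^{1/N},\qquad |hgh^{-1}|\le C|g|.
\end{equation}

Let $\Omega^p$ be the space of geometric $p$-rough paths, i.e.\ the closure in $p$-variation of the lifts of Lipschitz paths, viewed as paths $[0,1]\to G$ starting at $1$. Paths on other intervals are rescaled affinely. We write $\bfX\bfY$ for concatenation, $\rev{\bfX}$ for reversal and $\bfX_{st}=\bfX_s^{-1}\bfX_t$. Besides \eqref{eq:norms}, we use two standard facts from \cite[Chapters 7--9]{FV10}.
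\begin{description}
\item[Compactness.] Let $N\le q<p$. A sequence of $G$-valued paths starting at $1$ with bounded $1/q$-H\"older norms lies in $\Omega^p$ and has a uniformly convergent subsequence. Every such subsequence converges in $\Omega^p$.
\item[Extension.] For $q<p$, a $q$-rough path has a unique extension to $G$ of finite $q$-variation, and this embeds $\Omega^q$ continuously in $\Omega^p$.
\end{description}

\begin{defn}[Rough flow]\label{def:flow}
A \emph{$p$-rough flow} on $M$ is a continuous map $M\times\Omega^p\to M$, $(x,\bfX)\mapsto x\cdot\bfX$, with the following properties.
\begin{description}
\item[Invariance.] $x\cdot(\bfX\circ\varrho)=x\cdot\bfX$ for every continuous non-decreasing surjection $\varrho$ of $[0,1]$;
\item[Multiplicativity.] $x\cdot(\bfX\bfY)=(x\cdot\bfX)\cdot\bfY$;
\item[Reversibility.] $x\cdot(\bfX\rev{\bfX})=x$.
\end{description}
An \emph{$\infty$-rough flow} is a family of $p$-rough flows, one for each $p$, compatible with the embeddings $\Omega^q\subseteq\Omega^p$.
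\end{defn}

The \emph{trajectory} of $(x,\bfX)$ is the curve $t\mapsto x\cdot\bfX_{\cdot\wedge t}$. The map $(t,\bfX)\mapsto\bfX_{\cdot\wedge t}$ is continuous into $\Omega^p$. Hence trajectories are continuous, and they converge uniformly when $(x,\bfX)$ converges. For $O\subseteq M$ open, being joined by a trajectory contained in $O$ is an equivalence relation on $O$, whose classes we call the \emph{leaves} of $O$.

We will mostly test a flow on rough paths of a simple kind. An \emph{input} is a bounded measurable function $u$ from a compact interval to $\fg$, and $\langle u\rangle$ is the solution of $\dot g=gu$ in $G$ starting at $1$. If $u\colon[0,1]\to\fg_m$ and $|u|\le K\varepsilon^m$ with $\varepsilon\le1$, then
\begin{equation}\label{eq:holder}
\|\langle u\rangle_{st}\|\le C_K\,\varepsilon\,(t-s)^{1/m},
\end{equation}
because dilating by the inverse of $\varepsilon(t-s)^{1/m}$ turns $u|_{[s,t]}$ into an input of $L^1$ norm at most $K$. Thus $\langle u\rangle\in\Omega^p$, and it is the extension of the path defined by $u$ in $G^m(V)$. A curve $y$ in $M$ is \emph{driven by $u$} if $y_t=y_s\cdot\langle u|_{[s,t]}\rangle$ for all $s<t$. We write $e^\ell$ for the rough path of the constant input $\ell$ on $[0,1]$, and $\exp\ell\in G$ for its endpoint. For each $\ell\in\fg$, the map $(x,t)\mapsto x\cdot e^{t\ell}$ is a continuous action of $\bbR$ on $M$.

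\begin{lem}[Weak continuity]\label{lem:weak}
Let $x_j\to x$, and let $u_j$ be inputs on $[0,1]$.
\begin{enumerate}
\item If $u_j\to u$ weak-$*$ in $L^\infty$, the curves driven by $u_j$ from $x_j$ converge uniformly to the curve driven by $u$ from $x$.
\item If $u_j\to0$ in $L^1$, they converge uniformly to $x$. Consequently, if $K\subseteq U$ with $K$ compact and $U$ open, there is $\eta>0$ such that every curve driven from $K$ by an input of $L^1$ norm at most $\eta$ stays in $U$.
\end{enumerate}
\end{lem}
\begin{proof}
In the first case the paths $\langle u_j\rangle$ are equi-Lipschitz in the truncated tensor algebra, and any uniform limit solves $g=1+\int gu$. So $\langle u_j\rangle\to\langle u\rangle$ uniformly, and in $\Omega^p$ by \eqref{eq:holder}. In the second case we can reparametrise so that $\sup|u_j|\le2\|u_j\|_{L^1}$, and apply the first.
\end{proof}

\begin{defn}[Isotropy and ranks]
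The \emph{isotropy} of the flow at $x$ and its \emph{ranks} at $x$ are
\[
\fh_x\coloneqq\{\ell\in\fg\mid x\cdot e^{t\ell}=x\text{ for all }t\in\bbR\},\qquad n_m(x)\coloneqq\dim\fg_m/(\fg_m\cap\fh_x),\quad 1\le m\le N.
\]
\end{defn}
We will see in a moment that $\fh_x$ is a linear subspace. Note that $\fg_m\cap\fh_x$ does not change if $p$ is lowered to any value above $m$.

\begin{expl}[Smooth RDEs]\label{expl:rde}
Smooth vector fields $F_1,\ldots,F_d$ on a closed manifold define an $\infty$-rough flow, with $x\cdot\bfX$ the terminal value of the solution of $\dif Y=F(Y)\dif\bfX$, $Y_0=x$. This is the universal limit theorem, read in the charts of \cite[Section 3]{CDLR22}. Let $F_\ell$ be the vector field obtained by substituting the $F_i$ into the Lie polynomial $\ell$. Since $\langle u\rangle_{st}=1+\int_s^tu+O((t-s)^2)$, the solution of $\dot y=F_u(y)$ satisfies the Davie expansion of the RDE driven by $\langle u\rangle$, so it is the curve driven by $u$. Therefore $\fh_x=\{\ell\mid F_\ell(x)=0\}$, and $(n_1(x),n_2(x),\ldots)$ is the usual growth vector.
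\end{expl}

\begin{expl}
Any continuous action $\phi$ of $\bbR^d$ on any $M$ defines an $\infty$-rough flow by $x\cdot\bfX=\phi_{X_1-X_0}(x)$, where $X$ is the trace of $\bfX$. Smoothness can therefore only be expected along leaves.
\end{expl}

The next argument is the one used in the proof of the closed subgroup theorem for Lie groups.

\begin{lem}[Short closed curves]\label{lem:short}
Let $x_j\to x$ and $0<\tau_j\to0$, and let $u_j\colon[0,\tau_j]\to\fg$ be uniformly bounded inputs with $x_j\cdot\langle u_j\rangle=x_j$. If $\tau_j^{-1}\int_0^{\tau_j}u_j\to\ell$, then $\ell\in\fh_x$.
\end{lem}
\begin{proof}
Fix $t>0$, repeat $u_j$ exactly $\lfloor t/\tau_j\rfloor$ times, and extend by zero to $[0,t]$. These inputs fix $x_j$ and converge weak-$*$ to $\ell$. So $x\cdot e^{t\ell}=x$ by Lemma~\ref{lem:weak}, and reversibility covers $t<0$.
\end{proof}

\begin{prop}\label{prop:rank}
\begin{enumerate}
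\item Each $\fh_x$ is a linear subspace, the set $\{(x,\ell)\mid\ell\in\fh_x\}$ is closed, and the ranks are lower semicontinuous.
\item If $K\subseteq M$ contains $x\cdot e^\ell$ for all sufficiently small $\ell\in\fg$, then $n_N(x)\le\dim K$. In particular all ranks are at most $\dim M$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly $\fh_x$ is stable under scalar multiplication. For sums, apply Lemma~\ref{lem:short} to the input equal to $2\ell$ on the first half of $[0,1/j]$ and to $2\ell'$ on the second. Closedness follows from continuity. By compactness of the unit sphere of a subspace $W$, the condition $W\cap\fh_x=0$ is then open in $x$, which is lower semicontinuity.

For 2., let $W$ be a complement of $\fh_x$, identified isometrically with $\bbR^\nu$, and put $f_\tau(w)=x\cdot e^{\tau w}$ for $w\in[0,1]^\nu$. We claim that for small $\tau>0$ opposite faces of the cube have disjoint images. If not, there are $\tau_j\to0$ and $w_j,w_j'$ in the cube with $|w_j-w_j'|\ge1$ such that $e^{\tau_jw_j}e^{-\tau_jw_j'}$ fixes $x$. Along a subsequence, Lemma~\ref{lem:short} produces a non-zero element of $W\cap\fh_x$, a contradiction.

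Fix such a $\tau$, small enough for $f_\tau$ to take values in $K$. Choose one face from each opposite pair and remove their images from $K$. The $2^\nu$ possible choices give an open cover of $K$, no member of which meets the images of two opposite faces. Take a finite open refinement in which each point lies in at most $\dim K+1$ members, and pull it back by $f_\tau$. By Lebesgue's covering theorem \cite[Chapter IV]{HW41}, if no member of a finite open cover of $[0,1]^\nu$ meets two opposite faces, some point lies in $\nu+1$ members. Hence $\nu\le\dim K$.
\end{proof}

\begin{defn}[Regular points and frames]
For $1\le r<N$, let $R_r$ be the open set of points near which $n_r$ and $n_{r+1}$ are equal to one and the same constant. For $r\le m\le N$, a \emph{frame of type $(r,m)$} is an open set $U\subseteq M$ together with a subspace $W\subseteq\fg_r$ such that
\[
\fg_m=W\oplus(\fg_m\cap\fh_y)\quad\text{for all }y\in U.
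\]
We write $\pi_y\colon\fg_m\to W$ for the corresponding projection.
\end{defn}

Every $x\in R_r$ lies in a frame of type $(r,r+1)$ with $U\subseteq R_r$: take for $W$ a complement of $\fg_r\cap\fh_x$ in $\fg_r$, and for $U$ a small neighbourhood of $x$. In any frame, $\pi_y$ is continuous in $y$. Indeed, let $y_j\to y$ in $U$. If $\pi_{y_j}\ell$ were unbounded, normalising $\ell-\pi_{y_j}\ell$ would give in the limit a unit vector in $W\cap\fh_y$. So the sequence is bounded, and by Proposition~\ref{prop:rank} its only limit point is $\pi_y\ell$.

The space $W$ will play the part of the tangent space. The following lemma says that driven curves have a well-defined velocity in it.

\begin{lem}[Velocity]\label{lem:vel}
Let $(U,W)$ be a frame of type $(r,m)$, let $u,u'$ be $\fg_m$-valued inputs, and let $y\colon[0,1]\to U$ be driven by $u$. Then $y$ is driven by $u'$ if and only if $\pi_{y_t}u_t=\pi_{y_t}u'_t$ for almost every $t$.
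\end{lem}
\begin{proof}
If both inputs drive $y$, then $u|_{[t,t+\tau]}$ followed by the reversal of $u'|_{[t,t+\tau]}$ fixes $y_t$. At a common Lebesgue point, Lemma~\ref{lem:short} gives $u_t-u'_t\in\fh_{y_t}$.

Conversely, let $t_i=i/j$, $I_i=[t_i,t_{i+1}]$ and
\[
h_i\coloneqq j\int_{I_i}(1-\pi_{y_{t_i}})(u'-u)\in\fh_{y_{t_i}}.
\]
Let $u^j$ equal $2h_i$ on the first half of $I_i$, and run through $u|_{I_i}$ at double speed on the second half. The curve driven by $u^j$ from $y_0$ is at $y_{t_i}$ at each time $t_i$. The $u^j$ are uniformly bounded, and
\[
\int_{I_i}(u^j-u')=\int_{I_i}(\pi_{y_t}-\pi_{y_{t_i}})(u'_t-u_t)\,\dif t=o(1/j)
\]
uniformly in $i$. So $u^j\to u'$ weak-$*$, and Lemma~\ref{lem:weak} concludes the proof.
\end{proof}

\section{The first variation of a rough flow}\label{sec:var}

In Example~\ref{expl:rde}, the flow of $F_A$ maps differentiable curves to differentiable curves, and transports their velocities by a linear equation whose coefficients are brackets with $A$. Our aim is to prove the same for an arbitrary rough flow. We start with a construction in $G$ that does not involve $M$.

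Fix integers $a,b\ge1$ and suppose for now that $N=a+b$. The \emph{cells of generation $i$} are the rectangles of the grid in $[0,1]^2$ with horizontal mesh $2^{-ai}$ and vertical mesh $2^{-bi}$. Each cell has $2^N$ children in the next generation. The \emph{corner} $z_Q$ of a cell $Q$ is its lower left vertex, and $\partial Q$ is its anticlockwise boundary loop based at $z_Q$. For a child $Q'$ of $Q$, the \emph{tail} $\tau_{Q'}$ is the path from $z_Q$ to $z_{Q'}$ that goes first up and then right. The \emph{stem} $\gamma_Q$ is the concatenation of tails leading from $(0,0)$ to $z_Q$ through the ancestors of $Q$. It is \emph{monotone}, meaning that it only moves up and right.

Order the children of $Q$ by rows from bottom to top, and from right to left within each row. Then, up to cancellation of backtracks,
\begin{equation}\label{eq:lasso}
\partial Q=\prod_{Q'\text{ child of }Q}\tau_{Q'}\,\partial Q'\,\rev{\tau_{Q'}}.
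\end{equation}
Indeed, the factors in one row telescope to the boundary of that row, joined to $z_Q$ along the left side of $Q$, and the rows then telescope to $\partial Q$.

\begin{expl}
Let $a=b=1$. Write $h,v$ for a step right and a step up, $\bar h,\bar v$ for their reversals, and $c=hv\bar h\bar v$. Then \eqref{eq:lasso} reads
\[
h^2v^2\bar h^2\bar v^2=(hc\bar h)\,(c)\,(vhc\bar h\bar v)\,(vc\bar v).
\]
Iterating $j$ times gives a path with about $4^i$ segments of length $2^{-i}$ for each $i\le j$. Its length is of order $2^j$, but $\sum_i4^i2^{-qi}$ converges for $q>2$. Had we visited the cells of generation $j$ row by row, there would have been at least $2^j$ excursions of size about $1$, and no bound in $q$-variation for any $q$.
\end{expl}

Given $A\in\fg_a$ and a bounded Borel function $B\colon[0,1]^2\to\fg_b$, we associate to each path $\gamma=(s,t)$ made of horizontal and vertical segments the rough path
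\begin{equation}\label{eq:theta}
\theta(\gamma)\coloneqq\big\langle A\dot s+B(s,t)\dot t\big\rangle.
\end{equation}
This assignment respects concatenation and reversal.

\begin{lem}[Tree estimate]\label{lem:tree}
Let $N<q<p$, $j\ge0$ and $|A|,|B|\le K$. Suppose that for each cell $Q$ of generation $j$ we are given $\lambda_Q\in\fg$ with
\begin{equation}\label{eq:leaf}
|\lambda_Q|\le K2^{-Nj},\qquad \big|\theta(\partial Q)_1^{-1}\exp\lambda_Q\big|\le K2^{-(N+1)j}.
\end{equation}
Put $\bfP_Q\coloneqq\theta(\partial Q)$ and $\bfH_Q\coloneqq e^{\lambda_Q}$ in generation $j$, and in earlier generations define recursively
\[
\bfZ_Q\coloneqq\prod_{Q'\text{ child of }Q}\theta(\tau_{Q'})\,\bfZ_{Q'}\,\theta(\rev{\tau_{Q'}}),\qquad\bfZ\in\{\bfP,\bfH\}.
\]
Then, for every cell $Q$ of generation at most $j$, the paths $\bfP_Q$ and $\bfH_Q$ can be parametrised on $[0,1]$ so that their $1/q$-H\"older norms are at most $C$ and
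\[
\sup_t\big|\bfH_{Q;t}\bfP_{Q;t}^{-1}\big|\le C2^{-j}.
\]
The constant $C$ depends only on $K,a,b,d,q$.
\end{lem}
\begin{proof}
We call \emph{pieces} the paths from which $\bfP_Q$ and $\bfH_Q$ are ultimately concatenated: the images under $\theta$ of tails and reversed tails, and the paths of generation $j$. Both paths are given the same timetable. A cell of generation $i$ receives time $2^{-qi}$. If $i<j$, its children use the fraction $2^{N-q}<1$ of this time. The rest is shared equally among their $2^{N+1}$ tails and reversed tails, each of which receives $c2^{-qi}$ for a constant $c\in(0,1)$. Each piece consists of at most four segments, possibly of length zero, which we run at constant speed in equal times.

In a cell of generation $i$, horizontal segments have length at most $2^{-ai}$ and input in $\fg_a$, while vertical ones have length at most $2^{-bi}$ and input in $\fg_b$. We apply \eqref{eq:holder} with $\varepsilon=2^{-i}$, using also the first bound in \eqref{eq:leaf}. It shows that the pieces introduced at such a cell have increments of norm at most $C2^{-i}$ and $1/q$-H\"older norm at most $C$. It also gives $\|\theta(\partial Q)_1\|\le C2^{-i}$.

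Suppose that for every $i$ and every cell $Q$ of generation $i$, the endpoint of $\bfZ_Q$ has norm at most $C2^{-i}$. Any value of $\bfZ_Q$ is then a product containing, for each $i'\ge i$, at most $3\cdot2^N$ factors of norm at most $C2^{-i'}$. Therefore
\begin{equation}\label{eq:osc}
\sup_t\|\bfZ_{Q;t}\|\le C2^{-i}.
\end{equation}
By \eqref{eq:lasso} the endpoint of $\bfP_Q$ is $\theta(\partial Q)_1$, so \eqref{eq:osc} holds for $\bfP$.

Let $g_1,g_2,\ldots$ be the increments of the successive pieces of $\bfP_Q$, and $P_l=g_1\cdots g_l$. The increments of the pieces of $\bfH_Q$ are $g_l\epsilon_l$. Here $\epsilon_l=1$ for tails, and $|\epsilon_l|\le K2^{-(N+1)j}$ for the remaining $2^{N(j-i)}$ pieces. From the identity
\[
(g_1\epsilon_1\cdots g_l\epsilon_l)P_l^{-1}=(P_1\epsilon_1P_1^{-1})\cdots(P_l\epsilon_lP_l^{-1}),
\]
the boundedness of the $P_l$ and \eqref{eq:norms}, we obtain $|\bfH_{Q;t}\bfP_{Q;t}^{-1}|\le C2^{-Ni-j}$ whenever $t$ is the end of a piece. The quantity $\bfH_{Q;t}\bfP_{Q;t}^{-1}$ is constant along tails, and moves by at most $C2^{-j}$ along the other pieces. This proves the uniform estimate. By \eqref{eq:norms} it also shows that the endpoint of $\bfH_Q$ has norm at most $C2^{-i}$, so \eqref{eq:osc} holds for $\bfH$ too.

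Finally let $s<t$, and let $Q'$ be the cell of highest generation $i'$ whose time interval contains $[s,t]$. If $t-s\ge c2^{-q(i'+1)}$, then \eqref{eq:osc} for $Q'$ gives $\|\bfZ_{Q;st}\|\le C(t-s)^{1/q}$. Otherwise we claim that $[s,t]$ is covered by two consecutive pieces, which gives the same bound. Indeed, if it is not contained in one piece, it contains a point at which the interval of $Q'$ is subdivided, and the pieces on either side of such a point last at least $c2^{-q(i'+1)}$. Stretching the time interval of $Q$ to $[0,1]$ does not increase H\"older norms.
\end{proof}

The next theorem is the step at which differentiability appears.

\begin{thm}[First variation]\label{thm:var}
Consider a $p$-rough flow on $M$, and let $a,b\ge1$ with $a+b<p$. Let $(U,W)$ be a frame of type $(b,a+b)$, let $A\in\fg_a$, and let $y\colon[0,1]\to U$ be driven by a continuous $\fg_b$-valued input $u$. Assume that
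\[
\sigma(s,t)\coloneqq y_t\cdot e^{sA}\in U\quad\text{for all }(s,t)\in[0,1]^2,
\]
and let $B\colon[0,1]^2\to\fg_b$ solve the linear equation
\begin{equation}\label{eq:var}
\partial_sB=-\pi_{\sigma(s,t)}[A,B],\qquad B(0,t)=u_t.
\end{equation}
Then, for every $s$, the curve $\sigma(s,\cdot)$ is driven by $B(s,\cdot)$.
\end{thm}
\begin{proof}
We begin with some reductions. Lowering $p$, we may assume $N=a+b$. Shrinking $U$ around the compact image of $\sigma$, we may assume $|\pi_x[\ell,\ell']|\le\Lambda|\ell||\ell'|$ for all $x\in U$. Let $\eta$ be given by Lemma~\ref{lem:weak} for this image and $U$. The function $B$ is continuous. If we cut $[0,1]^2$ into $\nu^2$ equal squares, it suffices to prove the theorem on each of them, working from left to right. Rescaling such a square to unit size divides $A$ and $B$ by $\nu$. We may therefore assume
\begin{equation}\label{eq:small}
\Lambda|A|\le1,\qquad|A|+3\sup|u|\le\eta.
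\end{equation}

Next we discretise \eqref{eq:var}, evaluating its coefficient at the states reached along stems. Fix $j$. We define a function $B^j$, with associated map $\theta^j$ as in \eqref{eq:theta}, and set
\[
x^j_Q\coloneqq y_0\cdot\theta^j(\gamma_Q)
\]
for every cell $Q$. On each row of cells of generation $j$, the function $B^j$ depends only on $s$. At $s=0$ it equals the value of $u$ at the bottom of the row, and it is the continuous solution of
\begin{equation}\label{eq:discrete}
\partial_sB^j=-\pi_{x^j_Q}[A,B^j]\quad\text{in each cell $Q$ of the row}.
\end{equation}
This is not circular. The vertical segments of $\gamma_Q$ lie below the row of $Q$, so the rows can be constructed from bottom to top. By \eqref{eq:small} and Gr\"onwall's lemma, $|B^j|\le3\sup|u|$ on the rows already constructed. Since stems are monotone, the input along $\gamma_Q$ then has $L^1$ norm at most $\eta$, and so $x^j_Q\in U$.

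Let $Q$ be a cell of generation $j$, with sides $\alpha=2^{-aj}$ and $\beta=2^{-bj}$. Let $B_-$ and $B_+$ be the values of $B^j$ on its left and right sides, and put
\[
\lambda_Q\coloneqq\alpha\beta\,(1-\pi_{x^j_Q})[A,B_-]\in\fh_{x^j_Q}.
\]
By \eqref{eq:discrete}, $B_+=B_--\alpha\pi_{x^j_Q}[A,B_-]+O(\alpha^2)$. The Baker--Campbell--Hausdorff formula gives
\begin{align*}
\theta^j(\partial Q)_1&=\exp(\alpha A)\exp(\beta B_+)\exp(-\alpha A)\exp(-\beta B_-)\\
&=\exp\big(\beta B_-+\lambda_Q+O(\alpha^2\beta)\big)\exp(-\beta B_-)\\
&=\exp\big(\lambda_Q+O(\alpha\beta(\alpha+\beta))\big).
\end{align*}
Thus \eqref{eq:leaf} holds with $K$ independent of $j$. Let $\bfP^j_Q,\bfH^j_Q$ be the paths of Lemma~\ref{lem:tree}. For every cell $Q$ of generation at most $j$ we have the exact identities
\begin{equation}\label{eq:exact}
x^j_Q\cdot\bfP^j_Q=x^j_Q\cdot\theta^j(\partial Q),\qquad x^j_Q\cdot\bfH^j_Q=x^j_Q.
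\end{equation}
The first follows from \eqref{eq:lasso} and reversibility. The second holds in generation $j$ by the choice of $\lambda_Q$. It passes from children to parents because $\theta^j(\tau_{Q'})$ takes $x^j_Q$ to $x^j_{Q'}$.

We now let $j\to\infty$. Pass to a subsequence along which $B^j(s,\cdot)$ has a weak-$*$ limit $B^\infty(s,\cdot)$ for each dyadic $s$; note that $B^\infty(0,\cdot)=u$. This defines $\theta^\infty$ on the grid paths of every generation, and by Lemma~\ref{lem:weak}
\[
x^j_Q\to x_Q\coloneqq y_0\cdot\theta^\infty(\gamma_Q)
\]
for each fixed cell $Q$. By Lemma~\ref{lem:tree} and compactness, along a further subsequence $\bfP^j_Q$ and $\bfH^j_Q$ converge in $\Omega^p$ to the same rough path. The flow being continuous, \eqref{eq:exact} yields
\begin{equation}\label{eq:closed}
x_Q\cdot\theta^\infty(\partial Q)=x_Q\quad\text{for every cell }Q.
\end{equation}

We claim that, for a monotone path $\gamma$ from $(0,0)$ in the grid of a given generation, the state $y_0\cdot\theta^\infty(\gamma)$ depends only on the endpoint $z$ of $\gamma$. We use induction on the number of steps. If $z$ lies on an axis there is only one path. Otherwise $z$ is the upper right vertex of a cell $Q$ of that generation. By the inductive hypothesis, applied just before the last step, we may replace $\gamma$ with $\gamma_Q$ followed by two sides of $Q$. The two possibilities give the same state by \eqref{eq:closed}, which proves the claim. The path that goes first up and then right leads to $\sigma(z)$. Comparing it with stems, and with the path that goes first right and then up, we obtain
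\begin{equation}\label{eq:limit}
x_Q=\sigma(z_Q),\qquad\sigma(s,t)=\sigma(s,0)\cdot\big\langle B^\infty(s,\cdot)|_{[0,t]}\big\rangle\quad\text{for dyadic }s,t.
\end{equation}

It remains to identify $B^\infty$. Choose $i_j\le j$ tending to infinity so slowly that $\operatorname{dist}(x^j_{Q},\sigma(z_Q))\to0$ uniformly over the cells of generation $i_j$. Let $Q_j$ be cells of generation $j$ whose corners converge to a point $z$, and let $\widehat Q_j$ be their ancestors of generation $i_j$. Then $x^j_{\widehat Q_j}\to\sigma(z)$, and $x^j_{Q_j}$ is reached from $x^j_{\widehat Q_j}$ by an input of $L^1$ norm $O(2^{-i_j})$. So $x^j_{Q_j}\to\sigma(z)$ by Lemma~\ref{lem:weak}. This applies along every subsequence, so the coefficients of \eqref{eq:discrete} converge uniformly to that of \eqref{eq:var}. Hence $B^j\to B$ uniformly. Thus \eqref{eq:limit} holds with $B$ in place of $B^\infty$, and it extends to all $s,t$ by continuity.
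\end{proof}

Applying the theorem to a constant curve shows that the projections, so far only known to be continuous, can be differentiated along trajectories.

\begin{cor}\label{cor:deriv}
Let $(U,W)$ be a frame of type $(b,a+b)$, let $\ell\in\fg_b$, and let $y\colon[0,1]\to U$ be driven by a $\fg_a$-valued input $u$. Then
\begin{equation}\label{eq:deriv}
\pi_{y_t}\ell=\pi_{y_0}\ell+\int_0^t\pi_{y_s}\big[u_s,\ell-\pi_{y_s}\ell\big]\,\dif s.
\end{equation}
\end{cor}
\begin{proof}
First let $u\equiv A$. The constant curve at $y_0$ is driven by $\ell-\pi_{y_0}\ell$. By Theorem~\ref{thm:var}, the constant curve at $y_s$ is driven by the constant input $B(s)$, where $\dot B=-\pi_{y_s}[A,B]$ and $B(0)=\ell-\pi_{y_0}\ell$. Thus $B(s)\in\fh_{y_s}$. Since also $B(s)-\ell\in W$, we have $B(s)=\ell-\pi_{y_s}\ell$, which is \eqref{eq:deriv}. The formula follows for step functions. A general $u$ is an $L^1$ limit of uniformly bounded step functions, and we pass to the limit by Lemma~\ref{lem:weak}.
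\end{proof}

\section{Rough flows as differential equations on manifolds}\label{sec:mfds}

We can now say what a continuously differentiable map into $M$ is, and show that there are enough of them to form an atlas. In the next two lemmata $(U,W)$ is a frame of type $(r,r+1)$ and $x\in U$.

\begin{defn}[Plot]
A \emph{plot} is a continuous map $\psi\colon D\to U$ on an open subset of a Euclidean space, together with a continuous $W$-valued 1-form $\omega$ on $D$, such that $\psi(z)$ is driven by $\omega(z)\dot z$ for every Lipschitz curve $z$ in $D$.
\end{defn}

Let $\eta$ be given by Lemma~\ref{lem:weak} for $\{x\}\subseteq U$. For unit vectors $v_1,\ldots,v_l\in V$ define
\begin{equation}\label{eq:Psi}
\Psi(t)\coloneqq x\cdot e^{t_1v_1}\cdots e^{t_lv_l}\in U,\qquad|t_1|+\cdots+|t_l|<\eta,
\end{equation}
and $\Psi_i(t)\coloneqq\Psi(t_1,\ldots,t_i,0,\ldots,0)$. For $y\in U$ and $v\in V$, let $J^v_s(y)\in GL(W)$ solve
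\begin{equation}\label{eq:J}
\partial_sJ^v_s(y)w=-\pi_{y\cdot e^{sv}}[v,J^v_s(y)w],\qquad J^v_0(y)w=w,
\end{equation}
for as long as $y\cdot e^{sv}$ stays in $U$.

\begin{lem}\label{lem:plot}
The map $\Psi$ is a plot, with 1-form $\omega=\sum_i\omega_i\,\dif t_i$ given by
\begin{equation}\label{eq:omega}
\omega_i=J^{v_l}_{t_l}(\Psi_{l-1})\cdots J^{v_{i+1}}_{t_{i+1}}(\Psi_i)\,\pi_{\Psi_i}v_i.
\end{equation}
If the frame is of type $(r,m)$ with $m\ge(k+1)r+1$, then $\omega$ and $\pi_\Psi|_{\fg_{r+1}}$ are $C^k$ functions of $t$.
\end{lem}
\begin{proof}
When only $t_i$ varies, $\Psi_i$ is driven by $v_i$, and hence by $\pi_{\Psi_i}v_i$ by Lemma~\ref{lem:vel}. Apply Theorem~\ref{thm:var} with $a=1$, $b=r$ and $A=t_{i+1}v_{i+1},\ldots,t_lv_l$ in turn. We find that $\Psi$ is driven by $\omega_i$. This is the plot property for curves made of segments parallel to the axes. Any Lipschitz curve $z$ is a uniform limit of such curves $z^j$ with uniformly bounded speed. Then $\omega(z^j)\dot z^j\to\omega(z)\dot z$ weak-$*$, and Lemma~\ref{lem:weak} applies.

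For the second statement we show, by induction on $i\le k$, that $\omega$ and $\pi_\Psi|_{\fg_{m-ir}}$ are $C^i$. This is clear for $i=0$. Assume it for some $i<k$, and let $\ell\in\fg_b$ with $b=m-(i+1)r\ge r+1$. By Corollary~\ref{cor:deriv} with $a=r$, the function $\pi_\Psi\ell$ is $C^1$, with differential
\[
\dif(\pi_\Psi\ell)=\pi_\Psi[\omega,\ell-\pi_\Psi\ell].
\]
The right hand side is $C^i$, so $\pi_\Psi|_{\fg_b}$ is $C^{i+1}$. The coefficients of the equations \eqref{eq:J} that occur in \eqref{eq:omega} are values of $\pi_\Psi|_{\fg_{r+1}}$ at points $(t_1,\ldots,t_{h-1},s,0,\ldots,0)$. They are therefore $C^{i+1}$, and so is $\omega$.
\end{proof}

The choice of a point of maximal rank in the next proof follows Krener's proof of Chow's theorem \cite{Kre74}.

\begin{lem}[Existence of charts]\label{lem:chart}
Let $\nu=\dim W$. There are an open ball $D\subseteq\bbR^\nu$ centred at $0$ and a plot $(\psi,\omega)$ on a neighbourhood of $\overline D$, obtained by restricting a map \eqref{eq:Psi} to an affine subspace, such that $\psi(0)=x$, $\psi$ is injective and $\omega$ is everywhere invertible.
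\end{lem}
\begin{proof}
Consider all pairs $(\Psi,t)$ as in \eqref{eq:Psi} with $\sum|t_i|<\eta/2$. Call a pair \emph{maximal} if the rank of $\omega(t)$ is the largest possible among these. For a maximal pair write $y=\Psi(t)$ and $E=\operatorname{im}\omega(t)$. Append a factor $e^{sv}$, with $v\in V$ a unit vector and $s$ small. By \eqref{eq:omega}, the image of the new 1-form is $J^v_s(y)E+\bbR\,\pi_{y\cdot e^{sv}}v$. By maximality it equals $J^v_s(y)E$, and the new pair is maximal too.

We show by induction on $i\le r$ that $\pi_y\fg_i\subseteq E$ for every maximal pair. For $i=1$ take $s=0$ above. Assume the statement for some $i<r$, and let $\ell\in\fg_i$. Applied to the new pair, it gives $J^v_s(y)^{-1}\pi_{y\cdot e^{sv}}\ell\in E$. Differentiating at $s=0$ with \eqref{eq:J} and \eqref{eq:deriv},
\[
E\ni\pi_y[v,\pi_y\ell]+\pi_y[v,\ell-\pi_y\ell]=\pi_y[v,\ell].
\]
Since $\fg_{i+1}=V+[V,\fg_i]$, this completes the induction, and $E=W$.

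Now append to a maximal pair the factors $e^{-t_lv_l},\ldots,e^{-t_1v_1}$. We obtain a map \eqref{eq:Psi}, and a point of its domain at which its value is $x$ and its 1-form is surjective. Restricting to a suitable $\nu$-dimensional affine subspace gives a plot $(\psi,\omega)$ with $\psi(0)=x$ and $\omega(0)$ invertible.

Suppose that $\psi$ is not injective on any neighbourhood of $0$. Then there are $z_j\ne z_j'$ tending to $0$ with $\psi(z_j)=\psi(z_j')$, and we may assume that the unit vectors from $z_j$ to $z_j'$ converge to some $\xi$. Applying Lemma~\ref{lem:short} to the images of the segments $[z_j,z_j']$, run at unit speed, gives $\omega(0)\xi\in W\cap\fh_x=0$. This is a contradiction, so any small enough $D$ will do.
\end{proof}

The next theorem does not require $M$ to be finite-dimensional. The equality $n_r=n_{r+1}$ in the definition of $R_r$ takes the place of involutivity.

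\begin{thm}[Frobenius theorem for rough flows]\label{thm:frob}
Let $r\ge1$ and $k\ge0$, and consider a $p$-rough flow on $M$ with $p>(k+1)r+1$. Then $n_N=n_r$ on $R_r$. Every leaf $L$ of $R_r$ is a connected $C^{k+1}$ manifold of dimension $n_r$, whose inclusion in $M$ is continuous. It carries $C^k$ vector fields $F_1,\ldots,F_d$ such that the trajectories contained in $L$ solve
\begin{equation}\label{eq:RDE}
\dif Y=F(Y)\,\dif\bfX
\end{equation}
in the following sense.
\begin{enumerate}
\item If $\bfX$ is the lift of a Lipschitz path, the trajectory is the unique solution of the ODE \eqref{eq:RDE} with its initial value.
\item In general it is the uniform limit in $L$ of these ODE solutions, along any sequence of Lipschitz paths whose lifts converge to $\bfX$ in $\Omega^p$.
\end{enumerate}
For an $\infty$-rough flow, $L$ and $F$ are smooth, the trajectories in $L$ are the usual solutions of the RDE \eqref{eq:RDE}, and the brackets of the $F_i$ of length at most $r$ span $TL$.
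\end{thm}
\begin{proof}
Let $x\in R_r$, and choose a frame $(U,W)$ of type $(r,r+1)$ with $x\in U\subseteq R_r$. We call the plots of Lemma~\ref{lem:chart} \emph{charts} centred at $x$. Since $\overline D$ is compact, a chart is a homeomorphism of $\overline D$ onto its image. Define continuous vector fields on $\overline D$ by
\[
F_\ell(z)\coloneqq\omega(z)^{-1}\pi_{\psi(z)}\ell,\qquad\ell\in\fg_{r+1},
\]
and let $F_1,\ldots,F_d$ correspond to the standard basis of $V$.

We first show that a trajectory can leave $\psi(D)$ only through $\psi(\partial D)$. Let $u$ be a $\fg_{r+1}$-valued input. By Carath\'eodory's existence theorem, $\dot z=F_u(z)$ has a solution from any point of $D$, which can be continued until it meets $\partial D$. For any solution, $\psi(z)$ is driven by $\omega(z)\dot z=\pi_{\psi(z)}u$, and hence by $u$ by Lemma~\ref{lem:vel}. So solutions are unique. Moreover, a curve driven by $u$ that starts in $\psi(D)$ and avoids $\psi(\partial D)$ is the image of a solution.

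Now suppose that the trajectory of $(\psi(z),\bfX)$ avoids the closed set $\psi(\partial D)$, where $z\in D$ and $\bfX\in\Omega^p$. Let $z_j\to z$, and let $\bfX^j\to\bfX$ be lifts of Lipschitz paths. For large $j$ the trajectories of $(\psi(z_j),\bfX^j)$ also avoid $\psi(\partial D)$, so they lie in $\psi(D)$. Their limit lies in the compact set $\psi(\overline D)$, and hence in $\psi(D)$. The convergence is uniform in the chart.

In particular, by Lemma~\ref{lem:weak}, $x\cdot e^\ell\in\psi(\overline D)$ for all small $\ell\in\fg$. Proposition~\ref{prop:rank} gives $n_N(x)\le\dim\psi(\overline D)=n_r(x)$. This holds at each point of $R_r$, so our frames are in fact of type $(r,N)$. By Lemma~\ref{lem:plot}, $\omega$ and the $F_\ell$ are $C^k$.

Next let $(\psi',\omega')$ be a second chart, possibly for another frame, and suppose that $\psi'(z_0')=\psi(z_0)$ with $z_0\in D$, $z_0'\in D'$. For small $\xi$, the curve $t\mapsto\psi'(z_0'+t\xi)$ is driven by the $\fg_r$-valued input $u_t=\omega'(z_0'+t\xi)\xi$. The solution of $\dot z=F_u(z)$ from $z_0$ stays in $D$ up to time $1$, and $\psi$ maps it to this curve. So $f\coloneqq\psi^{-1}\circ\psi'$ is defined near $z_0'$, and
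\[
f(z_0'+\xi)=z_0+F_{\omega'(z_0')\xi}(z_0)+o(|\xi|).
\]
Thus $f$ has open domain and is differentiable, with $Df(z')\xi=F_{\omega'(z')\xi}(f(z'))$. By induction on the number of derivatives, $f$ is $C^{k+1}$. Taking $\xi=F'_\ell(z')$ shows that $f$ maps $F'_\ell$ to $F_\ell$, because $\omega'(z')\xi$ then differs from $\ell$ by an element of $\fh_{\psi'(z')}$.

The charts therefore form a $C^{k+1}$ atlas on the set $R_r$, on which the $F_\ell$ are well-defined $C^k$ vector fields. The topology of this atlas is finer than that of $M$, so it is Hausdorff. Trajectories in $R_r$ are continuous for it, by the first part of the proof applied forwards and backwards from each time. Conversely, any two points of a chart are joined by a trajectory inside the chart. So the connected components are exactly the leaves. Each leaf is second countable, being connected and carrying the continuous Riemannian metric induced by the surjections $\fg_r\to T_yL$, $\ell\mapsto F_\ell(y)$. Properties 1.\ and 2.\ have been proved within a chart, and follow in general by cutting $[0,1]$ into finitely many intervals.

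For an $\infty$-rough flow the same charts work for every $k$. Property 2.\ and the universal limit theorem then identify trajectories with RDE solutions. By Example~\ref{expl:rde}, $F_\ell$ is the Lie polynomial $\ell$ in $F_1,\ldots,F_d$, since both vector fields generate the action of $e^{t\ell}$. The $F_\ell$ with $\ell\in\fg_r$ span each tangent space by construction.
\end{proof}

In finite dimensions, regular points exist without any further hypothesis.

\begin{thm}[Hilbert's fifth problem for rough flows]\label{thm:main}
Let $M$ be a metrisable space with $\dim M\le n$, where $1\le n<\infty$, and consider a $p$-rough flow on $M$ with $p>(k+1)n+1$, where $k\ge0$. Then the open set $R_n$ is dense in $M$, its leaves are $C^{k+1}$ manifolds, and on each of them the flow solves an equation \eqref{eq:RDE} with $C^k$ vector fields. For an $\infty$-rough flow the leaves are smooth, and the vector fields are smooth and satisfy H\"ormander's condition on each leaf.
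\end{thm}
\begin{proof}
By Theorem~\ref{thm:frob} we need only prove density. We have $N\ge n+1$, and $n_1\le\cdots\le n_{n+1}\le n$ by Proposition~\ref{prop:rank}. In a given non-empty open set, choose a point $x$ at which $n_1+\cdots+n_{n+1}$ is largest. By lower semicontinuity, each of these ranks is constant near $x$.

If $n_1(x)\ge1$, two consecutive ranks coincide, so $x\in R_r$ for some $r\le n$. If $n_1(x)=0$, then $x$ is fixed by all piecewise linear paths, and by density by all of $\Omega^p$; so $n_2(x)=0$ and $x\in R_1$. In both cases $x\in R_n$, because $n_N=n_r$ on $R_r$ by Theorem~\ref{thm:frob}.
\end{proof}

On a topological manifold of dimension $n$, Example~\ref{expl:rde} suggests calling a flow \emph{elliptic} if $n_1\equiv n$. When $d=n$, this says that no non-zero constant velocity has a rest point. Similarly, an $\infty$-rough flow satisfies \emph{H\"ormander's condition} if $\sup_mn_m(x)=n$ for every $x$.

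\begin{cor}[Smooth structures]\label{cor:horm}
Let $M$ be a topological manifold of dimension $n$, without boundary.
\begin{enumerate}
\item If $M$ carries a $p$-rough flow with $n_r\equiv n$ and $p>r+1$, then $M$ is smoothable. In particular, a closed topological manifold is smoothable if and only if it carries an elliptic $p$-rough flow for some $d$ and some $p>2$.
\item For every $\infty$-rough flow on $M$ satisfying H\"ormander's condition, there is a unique smooth structure on $M$ in which the flow solves an RDE with smooth vector fields.
\end{enumerate}
Thus, when $M$ is closed, solving RDEs is a bijection from pairs consisting of a smooth structure and a H\"ormander $d$-tuple of smooth vector fields onto $\infty$-rough flows satisfying H\"ormander's condition.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:rank}, the set $\{n_r=n\}$ is open and contained in $R_r$. Charts centred in it are open embeddings by invariance of domain. In case 1.\ they form a $C^1$ atlas of $M$, and $C^1$ manifolds are smoothable \cite{Whi36}. For the converse, apply Example~\ref{expl:rde} to finitely many vector fields that span every tangent space.

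In case 2.\ the sets $\{n_r=n\}$ increase to $M$, and a chart for one value of $r$ is a chart for all larger values. We therefore obtain a smooth atlas. Suppose that the flow solves a smooth RDE with vector fields $\widetilde F$ in another smooth structure. Our charts are compositions of flows of these vector fields, so they are smooth maps into that structure. By Example~\ref{expl:rde} their differentials are $\xi\mapsto\widetilde F_{\omega\xi}$, which is injective since $W\cap\fh_y=0$. They are therefore local diffeomorphisms, and the two structures coincide.
\end{proof}

We call a flow \emph{locally controllable} if the leaves of every open set are open.

\begin{cor}\label{cor:control}
Let $M$ be connected and locally compact with $1\le\dim M=n<\infty$, and let it carry a locally controllable $p$-rough flow with $p>n+1$. Then $M$ is a topological manifold, and the charts of Theorem~\ref{thm:main} define a differentiable structure on the dense open set $R_n$ that is compatible with its topology.
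\end{cor}
\begin{proof}
A leaf $L$ of $R_n$ is open in $M$, and is a countable union of compact subsets of charts. By Baire's theorem one of these has an interior point. So a non-empty open subset of $M$ is homeomorphic to an open subset of $\bbR^{\dim L}$. Since $M$ is connected it consists of a single leaf, and the homeomorphisms $x\mapsto x\cdot\bfX$ act transitively. Hence $M$ is a topological manifold of dimension $\dim L$. This holds for every $L$, so all charts are open embeddings by invariance of domain.
\end{proof}

Even under local controllability, the complement of $R_n$ cannot be dispensed with.

\begin{prop}[Exceptional points occur]\label{prop:wild}
For every closed connected topological manifold $K$ of dimension $\nu\ge1$, the manifold $M=S^1\times K$ carries a locally controllable $\infty$-rough flow. In particular there is such a flow on a closed $5$-manifold that has no smooth structure.
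\end{prop}
\begin{proof}
Cover $K$ by coordinate domains $K_1,\ldots,K_l$, with a subordinate continuous partition of unity $(\varphi_i)$. For $(\vartheta,y)\in M$ put $f_i(\vartheta,y)=\varphi_i(y)(2+\cos i\vartheta)$. Let $O_i\subseteq S^1\times K_i$ be the open set on which $f_i$ is strictly larger than all the other $f_{i'}$. These sets are disjoint, so their union $O$ is a smooth manifold if we use the coordinates of $K_i$ on $O_i$. The complement of $O$ meets each circle $S^1\times\{y\}$ in a finite set, since at each of its points one of finitely many non-zero trigonometric polynomials vanishes.

Let $V=\bbR^{1+\nu}$. For $\chi\in C_c^\infty(O)$ consider the equation
\begin{equation}\label{eq:wild}
\dif\vartheta=\dif\bfX^0,\qquad\dif y^\alpha=\chi(\vartheta,y)\,\dif\bfX^\alpha,\quad\alpha=1,\ldots,\nu.
\end{equation}
On $O$ it is a smooth RDE, and off the support of $\chi$ it simply rotates the circle. These two open sets cover the compact space $M$. A signal of small enough $p$-variation therefore keeps each solution inside one of them. Concatenating such solutions defines an $\infty$-rough flow $\Phi_\chi$ on $M$. Treating $\varepsilon$ as an additional constant coordinate shows that $\Phi_{\chi+\varepsilon\chi'}$ is jointly continuous in $\varepsilon$, the state and the signal.

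Let $(\chi_j)$ be a locally finite smooth partition of unity on $O$ with compact supports. Let $\mathcal K_j$ be the union over $i\le j$ of the sets of $G^i(V)$-valued paths starting at $1$ with $1/i$-H\"older norm at most $j$. It is a compact subset of $\Omega^{j+1/2}$. Choose $\varepsilon_j>0$ successively, so small that $\Phi_j\coloneqq\Phi_{\varepsilon_1\chi_1+\cdots+\varepsilon_j\chi_j}$ is within $2^{-j}$ of $\Phi_{j-1}$ on $M\times\mathcal K_j$. Up to reparametrisation, any bounded subset of any $\Omega^p$ is contained in $\mathcal K_j$ for all large $j$. So $\Phi_j$ converges, uniformly in the state and in signals from such a subset. The limit is continuous and inherits the three identities of Definition~\ref{def:flow}, so it is an $\infty$-rough flow.

On $O$ this flow solves the elliptic equation \eqref{eq:wild} with $\chi=\sum_j\varepsilon_j\chi_j>0$, while the signal $\bfX^0$ rotates the circles everywhere. Let $z$ lie in an open set $O'$. An arbitrarily small rotation takes $z$ to a point of $O\cap O'$, whose leaf in $O'$ contains a neighbourhood of that point. Rotating back shows that the leaf contains a neighbourhood of $z$. So the flow is locally controllable.

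For the last statement let $K$ be Freedman's $E_8$ manifold \cite{FQ90}. Its Kirby--Siebenmann class is non-zero, hence so is that of $S^1\times K$, which is therefore not smoothable \cite{KS77}.
\end{proof}

We close with two remarks on the scope of these results.

\begin{rem}[Dependence on $p$]
Continuity for a single $p$ can only give finitely many derivatives. On $\bbR$ take $F_1=\partial$ and $F_2=w\partial$, with $w\in C_b^{N+1}\setminus C^{N+2}$. By the universal limit theorem this defines an elliptic $p$-rough flow. Suppose that the flow is generated by $C^k$ vector fields in some $C^{k+1}$ structure. Then the time of the first vector field is a $C^{k+1}$ coordinate, so $w\in C^k$ and $k\le N+1$. For $N\ge2$, Theorem~\ref{thm:frob} gives $k=N-2$. In the elliptic case we are thus within three derivatives of the best possible statement. We do not claim that the thresholds on $p$ are optimal.
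\end{rem}

\begin{rem}[Invariant subspaces and symmetry]
Theorems~\ref{thm:frob} and~\ref{thm:main} assume neither completeness nor local compactness. They can therefore be applied to any invariant subspace, including a single orbit that lies in the exceptional set of $M$. In particular, an orbit on which $n_r$ and $n_{r+1}$ equal the same constant is a manifold in its entirety. Moreover, $R_n$ is preserved by every homeomorphism that commutes with the flow. If these homeomorphisms act transitively, as for a left-invariant flow on a topological group, then $R_n=M$ in Theorem~\ref{thm:main}.
\end{rem}

\end{document}
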